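\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}

\title{One Set Operation Blows Up Canonical SDDs Under Every Vtree,\\ and Equivalence Testing Needs No Canonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sentential decision diagrams (SDDs) generalize binary decision diagrams by replacing the variable order with a tree, called a vtree. They are usually kept in a canonical form, so that equivalence is easy to test. It has been known since 2015 that a single set operation can enlarge this form exponentially when the vtree stays fixed, but not whether a better vtree can always undo the growth. We show that it cannot. There are polynomial-size canonical SDDs on $O(n)$ variables whose union, intersection, difference or symmetric difference has canonical size $2^{\Omega(n)}$ under every vtree. Fixing one variable has the same effect. The exponent is optimal up to a constant factor, and it follows that SDDs are exponentially more succinct than canonical SDDs. We also show that equivalence testing does not depend on canonicity: any two SDDs or structured d-DNNFs can be compared in deterministic polynomial time, even when their vtrees differ. This answers a question of Berkholz, Micun and Razgon.
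\end{abstract}

\section{Introduction}
Many combinatorial computations build a large family of sets step by step, applying one operation at a time to a compressed representation. Ordered binary decision diagrams (OBDDs)~\cite{bryant} and their zero-suppressed variant (ZDDs)~\cite{minato} suit this purpose for two reasons. They are canonical, which makes equality easy to test. They also support the four basic set operations, namely union, intersection, difference and symmetric difference, in polynomial time.

Nakamura, Nishino and Denzumi~\cite{nnd} showed that the other standard operations of family algebra can produce exponentially large diagrams. Their bounds hold for every variable order. This matters because packages reorder variables whenever a diagram grows.

The \emph{sentential decision diagram} (SDD) of Darwiche~\cite{darwiche} was designed to keep the advantages of OBDDs while being more succinct. It follows a binary tree over the variables, the \emph{vtree}. General SDDs support the basic operations in polynomial time but are not canonical. A step called \emph{compression} makes them canonical, and its cost is not polynomially bounded. Implementations compress anyway and search for a better vtree when the diagram grows~\cite{choi}.

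This practice raises two questions. Does a good vtree always exist after a basic operation, so that canonicity is free in principle? If not, can we give up canonicity and still test equivalence between diagrams with different vtrees? We answer the first question negatively and the second positively.

\subsection{Related Work}
Van den Broeck and Darwiche~\cite{vd} proved that, for a \emph{fixed} vtree, compression can cause exponential growth, and so can a single conjunction or conditioning. Their example relies on an unfavorable vtree and becomes small under another one. Bova~\cite{bova} separated canonical SDDs exponentially from OBDDs. He added selector variables to the hidden weighted bit function so that compression has nothing to merge. To our knowledge, it has remained open since these papers whether SDDs are more succinct than canonical SDDs when the vtree may be chosen freely.

Capelli et al.~\cite{tdd} introduced tree decision diagrams (TDDs), which are canonical and support the basic operations in polynomial time. Berkholz, Micun and Razgon~\cite{bmr} showed that OBDDs simulate TDDs in quasi-polynomial size. De Colnet and Szeider~\cite{factor} study tree tensor networks as a canonical algebraic generalization of TDDs.

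An OBDD can be compared in polynomial time with any free BDD~\cite{fhs}, and hence with an OBDD in another order. Berkholz et al.~\cite{bmr} gave a polynomial-time test for TDDs with different vtrees. They state that no such test is known for SDDs or structured d-DNNFs. The closest algebraic results are the identity tests for sums of oblivious branching programs in different orders~\cite{gkst} and for sums of circuits with a unique parse tree~\cite{lls,st}.

\begin{table}[t]
\centering
\caption{Worst-case size after one basic set operation, and time to test equivalence.}
\label{tab}
\small
\begin{tabular}{llll}
\toprule
Representation & Size, same vtree & Size, best vtree & Equivalence across vtrees\\
\midrule
OBDD & polynomial~\cite{bryant} & polynomial & polynomial~\cite{fhs}\\
TDD & polynomial~\cite{tdd} & polynomial & polynomial~\cite{bmr}\\
SDD & polynomial~\cite{darwiche} & polynomial & \textbf{polynomial} (Theorem~\ref{thm:eq})\\
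Canonical SDD & exponential~\cite{vd} & \textbf{exponential} (Theorem~\ref{thm:main}) & \textbf{polynomial} (Theorem~\ref{thm:eq})\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Our Contribution}
We identify a family of sets with its characteristic Boolean function. Our main result is the following.

\begin{theorem}\label{thm:main}
For every sufficiently large $n$ there are a function $g$ of $3n+1$ variables, one of which is $z$, and a vtree $T_n$ with the following properties.
\begin{enumerate}
\item[(i)] The canonical SDDs of $g$, $\neg g$ and $g\wedge z$ under $T_n$ have size $n^{O(1)}$.
\item[(ii)] Each of the functions
\[
g|_{z=0},\qquad g\wedge\neg z,\qquad \neg g\vee z,\qquad g\oplus(g\wedge z)
\]
has an SDD of size $n^{O(1)}$ under $T_n$, but its canonical SDD has size $2^{\Omega(n)}$ under every vtree.
\end{enumerate}
For prime $n$ there is also an explicit $g$ for which the upper bounds are $O(n^{10/3})$ and the lower bounds are $2^{\Omega(n^{2/3})}$.
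\end{theorem}

The function $g\wedge\neg z$ is both an intersection and a difference, so the theorem covers all four basic operations. For three of them, the second operand is a single literal. Thus even the operations that are safe on ZDDs can force exponential growth on canonical SDDs, whatever vtree search is used. Every function of $O(n)$ variables has a canonical SDD of size $2^{O(n)}$, so the exponent is optimal up to a constant factor.

Our second result removes the main reason for compressing.

\begin{theorem}\label{thm:eq}
Let $C$ be a structured d-DNNF, for example an SDD. Let $C'$ be either a structured d-DNNF with an arbitrary vtree or a decision-DNNF. The equivalence of $C$ and $C'$ can be decided in deterministic polynomial time.
\end{theorem}

Table~\ref{tab} places the two results among the known ones.

\section{Preliminaries}
\subsection{Sentential Decision Diagrams}
A \emph{vtree} $T$ is a full binary tree whose leaves correspond bijectively to variables. We write $V_t$ for the set of variables below a node $t$, and $t^l,t^r$ for its left and right children. A vtree is \emph{right-linear} if every left child is a leaf.

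An \emph{SDD} under $T$ is a constant, a literal, or a node $\bigvee_i p_i\wedge s_i$ attached to an internal node $t$ of $T$. Here the $p_i$ are SDDs over $V_{t^l}$ that are satisfiable, mutually exclusive and exhaustive, and the $s_i$ are SDDs over $V_{t^r}$. Nodes may be shared. The \emph{size} is the number of nodes plus the number of pairs $(p_i,s_i)$.

\begin{definition}
Let $\varphi$ be a function of $V_t$. A \emph{sub} of $\varphi$ at $t$ is a restriction $\varphi|_\alpha$, where $\alpha$ is an assignment to $V_{t^l}$. The \emph{prime} of a sub $\psi$ is the function $p_\psi$ that is true exactly on those $\alpha$ with $\varphi|_\alpha=\psi$. The \emph{compressed decomposition} of $\varphi$ at $t$ is $\bigvee_\psi p_\psi\wedge\psi$.
\end{definition}

The \emph{canonical} SDD of a function $F$, also called compressed and trimmed~\cite{darwiche}, is defined recursively. Constants and literals represent themselves. Any other function is represented by its compressed decomposition at the lowest node $t$ such that it depends only on $V_t$. Equal functions share one node. Under a right-linear vtree, this is the reduced OBDD up to a constant factor in size~\cite{darwiche}.

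Let $\calN_T(F)$ be the set of functions computed at the nodes of the canonical SDD. Its cardinality is a lower bound on the size.

\begin{lemma}\label{lem:nodes}
\begin{enumerate}
\item[(a)] Let $\varphi\in\calN_T(F)$ depend only on $V_t$, where $t$ is internal. Then $\calN_T(F)$ contains every nonconstant sub of $\varphi$ at $t$, and every nonconstant prime whose sub is satisfiable.
\item[(b)] $|\calN_T(\neg F)|\ge|\calN_T(F)|/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) If $\varphi$ depends on both sides of $t$, this is the definition. If it depends only on the left side, its subs are constant, and the only prime with a satisfiable sub is $\varphi$ itself. If it depends only on the right side, its only sub is $\varphi$ and its only prime is constant.

(b) A function and its negation are decomposed at the same node, with the same primes and complementary subs. By induction from the root, $\calN_T(\neg F)$ contains $\varphi$ or $\neg\varphi$ for every $\varphi\in\calN_T(F)$.
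\end{proof}

\subsection{Decomposable Circuits}
A \emph{d-DNNF} is a circuit of binary $\wedge$- and $\vee$-gates over literals and constants, in which the inputs of each $\wedge$-gate share no variable and the inputs of each $\vee$-gate are mutually exclusive. It is \emph{structured}~\cite{pd} by $T$ if each $\wedge$-gate has a node $t$ such that one input uses only $V_{t^l}$ and the other only $V_{t^r}$. We assume that the vtree is given with the circuit. Every SDD is a structured d-DNNF once its disjunctions are made binary.

A \emph{decision-DNNF} is built from constants by conjunctions of circuits that share no variable and by decision gates $(x\wedge u)\vee(\neg x\wedge v)$, where $x$ occurs in neither $u$ nor $v$. It need not follow any vtree. A \emph{free BDD} is the special case with decision gates only.

\section{Blow-Up Under Every Vtree}
\subsection{High-Level Idea}
Lower bounds for OBDDs and ZDDs count the distinct restrictions of a function. They extend to every order because conditioning enlarges these diagrams by at most a polynomial factor~\cite{nnd}. For canonical SDDs this argument is unavailable, since conditioning is one of the operations that blow up.

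The difficulty appears when we descend a vtree. Moving to a right child, we meet the subs, which are restrictions. Moving to a left child, we meet the primes. A restriction is only a union of primes, and each of these primes may be much simpler than the union. This is how SDDs can be exponentially smaller than OBDDs.

We use a checksum to force primes to be restrictions. Suppose that a block of variables has an assignment $y$ whose checksum is shared by no other assignment to the block. Then the restriction by $y$ is itself a prime. Small blocks have many such assignments. Large blocks may have few, but we arrange that they produce exponentially many subs directly.

\begin{definition}\label{def:f}
Let $X=\{x_1,\dots,x_n\}$. Let $G$ and $H$ be finite abelian groups with $|G|\ge2$. Fix $c_1,\dots,c_n\in G$, $d_1,\dots,d_n\in H$ and a map $h\colon H\to\{1,\dots,n\}$. For an assignment $\alpha$ to a subset of $X$, let $c(\alpha)$ and $d(\alpha)$ be the sums of the $c_i$ and of the $d_i$ over the variables that $\alpha$ sets to $1$. Define
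\[
f(x)=1\iff c(x)=0\ \text{ and }\ x_{h(d(x))}=1 .
\]
An assignment $y$ to $Y\subseteq X$ is \emph{isolated} if every other assignment $y'$ to $Y$ has $c(y')\ne c(y)$.
\end{definition}

Addressing a bit by a weighted sum follows Savick\'y and \v{Z}\'ak~\cite{sz}. We need three conditions. Their parameters are $0<\gamma\le1$ and positive integers $b\le n$ and $m\le n/10$.
\begin{enumerate}
\item[(A)] The map $h$ is onto. For every $X'\subseteq X$ with $|X'|\ge n/4$, the map $\alpha\mapsto(c(\alpha),d(\alpha))$ sends $\{0,1\}^{X'}$ onto $G\times H$.
\item[(B)] Every $Y\subseteq X$ with $|Y|\le b$ has at least $2^{\gamma|Y|}$ isolated assignments.
\item[(C)] For all $Y,X'\subseteq X$ with $|Y|=b$ and $|X'|\ge2n/5$, there are $s\in G$ and $u\in H$ such that the set
\[
\{\,h(u+d(y)) : y\in\{0,1\}^Y,\ c(y)=s\,\}
\]
contains the indices of at least $m$ variables of $X'$.
\end{enumerate}
Section~\ref{sec:upper} builds the operands, and Section~\ref{sec:lower} derives the lower bound from these conditions. Sections~\ref{sec:explicit} and~\ref{sec:random} give two ways to satisfy them.

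\subsection{Polynomially Bounded Operands}\label{sec:upper}
We use Bova's selector variables~\cite{bova}. Introduce variables $z$ and $z_{i,a}$ for $1\le i\le n$ and $a\in\{0,1\}$. Let $p_{i,a}(x)$ state that $c(x)=0$, $h(d(x))=i$ and $x_i=a$. Define
\[
s_{i,a}=(z\wedge z_{i,a})\vee(\neg z\wedge a),\qquad g=\bigvee_{i,a}p_{i,a}\wedge s_{i,a}.
\]
Then
\begin{equation}\label{eq:results}
g|_{z=0}=f,\qquad g\wedge\neg z=g\oplus(g\wedge z)=f\wedge\neg z,\qquad \neg g\vee z=\neg(f\wedge\neg z).
\end{equation}
Let $T_n$ be the vtree whose root has a right-linear vtree on $X$ as its left subtree and a right-linear vtree on the new variables as its right subtree.

\begin{lemma}\label{lem:upper}
Assume (A). Under $T_n$, the canonical SDDs of $g$, $\neg g$ and $g\wedge z$ have size $O(n^2|G||H|)$. Each function in~\eqref{eq:results} has an SDD of the same order of size.
\end{lemma}
\begin{proof}
The functions $p_{i,a}$ and $p_0=[c(x)\ne0]$ partition $\{0,1\}^X$. Each has an OBDD of size $O(n|G||H|)$, which stores the two partial sums and at most one input bit.

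The $s_{i,a}$ are satisfiable and pairwise distinct. Hence the primes of $g$ at the root are the satisfiable $p_{i,a}$, with subs $s_{i,a}$, and $p_0$, with sub $0$. The functions $\neg g$ and $g\wedge z$ have the same primes, because their subs are also pairwise distinct. Each sub depends on at most two variables. Both subtrees are right-linear, so the first claim follows.

For the second claim, keep the same partition and replace each sub by the appropriate constant or literal.
\end{proof}

\subsection{Proof for an Arbitrary Vtree}\label{sec:lower}
\begin{proposition}\label{prop:lower}
Assume (A), (B) and (C), and let $F$ be $f$ or $f\wedge\neg z$. For every vtree $T$ that contains the variables of $F$, and possibly others,
\[
|\calN_T(F)|\ \ge\ \min\left\{2^m-2,\ \frac{2^{\gamma n/10}}{|G||H|}\right\}.
\]
\end{proposition}
\begin{proof}
Write $\calN=\calN_T(F)$. Note that $n\ge10$, since $1\le m\le n/10$.

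Let $t_0$ be the root, and let $t_j$ be a child of $t_{j-1}$ that contains at least half of its $X$-variables. Put $X_j=X\cap V_{t_j}$ and $Y_j=X_{j-1}\setminus X_j$. Stop at the least $k$ with $|Y_1|+\dots+|Y_k|\ge n/10$. Then
\[
|X_j|\ge 9n/20\qquad(0\le j\le k).
\]
Call step $j$ a \emph{left step} if $t_j$ is a left child, and a \emph{right step} otherwise.

Let $\rho$ be an assignment to $Y_1\cup\dots\cup Y_j$. Let $F_\rho$ be the restriction of $F$ by $\rho$, in which we also set $z=0$ if $z\notin V_{t_j}$. It depends only on $V_{t_j}$. It is also nonconstant. Indeed, set some $x_i\in X_j$ to $1$ and set $z=0$. By (A), the other variables of $X_j$ can make the total checksum zero and the address $i$, which gives the value $1$. They can also make the total checksum nonzero, which gives the value $0$.

\medskip
\noindent\emph{Claim.} Let $\rho$ be an assignment to $Y_1\cup\dots\cup Y_{j-1}$ with $F_\rho\in\calN$, and let $y$ be an assignment to $Y_j$. If step $j$ is a right step, or if $y$ is isolated, then $F_{\rho y}\in\calN$.

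\medskip
For a right step, $F_{\rho y}$ is a nonconstant sub of $F_\rho$ at $t_{j-1}$, so Lemma~\ref{lem:nodes}(a) applies.

Consider a left step with $y$ isolated. Let $\psi$ be the term on the right side of $t_{j-1}$ stating that $Y_j$ takes the values $y$. Include the literal $\neg z$ in $\psi$ if $F=f\wedge\neg z$ and $z$ lies on that side. Let $\alpha$ be an assignment to $V_{t_j}$.

Suppose $F_{\rho y}(\alpha)=1$. Then $c(\rho)+c(\alpha)+c(y)=0$, where $c(\alpha)$ refers to the $X$-variables of $\alpha$. Since $y$ is isolated, every other assignment to $Y_j$ violates the checksum. Hence $F_\rho|_\alpha=\psi$. Conversely, if $F_\rho|_\alpha=\psi$, evaluating at $y$ and $z=0$ gives $F_{\rho y}(\alpha)=1$. So $F_{\rho y}$ is exactly the prime of the satisfiable sub $\psi$. Lemma~\ref{lem:nodes}(a) applies again, and the claim is proved.

\medskip
\noindent\emph{Case 1: some left step $j\le k$ has $|Y_j|>b$.}
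Take the first such $j$. By (B) and the claim, some assignment $\rho$ to $Y_1\cup\dots\cup Y_{j-1}$ has $F_\rho\in\calN$. Choose $Y\subseteq Y_j$ with $|Y|=b$. Condition (C) with $X'=X_j$ gives $s$, $u$ and a set $I\subseteq X_j$ of $m$ variables whose indices occur as addresses.

We have $|X_j\setminus I|\ge n/4$. By (A), each $\pi\in\{0,1\}^I$ therefore extends to an assignment $\alpha_\pi$ to $V_{t_j}$ with
\[
c(\rho)+c(\alpha_\pi)=-s,\qquad d(\rho)+d(\alpha_\pi)=u,
\]
and with $z=0$ if $z\in V_{t_j}$. For each $x_i\in I$, choose $y^{(i)}\in\{0,1\}^Y$ with $c(y^{(i)})=s$ and $h(u+d(y^{(i)}))=i$. Extend it by zeros to the whole right side of $t_{j-1}$. The sub $F_\rho|_{\alpha_\pi}$ takes the value $\pi(x_i)$ at $y^{(i)}$. Thus the $2^m$ choices of $\pi$ give distinct subs. At most two are constant, and the others belong to $\calN$.

\medskip
\noindent\emph{Case 2: every left step $j\le k$ has $|Y_j|\le b$.}
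By (B) and the claim, step $j$ offers at least $2^{\gamma|Y_j|}$ choices of $y$. So at least $2^{\gamma n/10}$ assignments $\rho$ to $Y_1\cup\dots\cup Y_k$ have $F_\rho\in\calN$. At least a $1/(|G||H|)$ fraction of them share the same pair $(c(\rho),d(\rho))$.

Let $\rho\ne\rho'$ be two of these, differing at $x_i$. By (A), some assignment to $X_k$ makes the total checksum zero and the address $i$, for both $\rho$ and $\rho'$. On this assignment, with $z=0$, the functions $F_\rho$ and $F_{\rho'}$ take the different values $\rho(x_i)$ and $\rho'(x_i)$. Hence all these functions are distinct.
\end{proof}

\subsection{An Explicit Instance}\label{sec:explicit}
We use the following result of additive number theory.

\begin{theorem}[Dias da Silva and Hamidoune~\cite{dh}]\label{thm:dh}
Let $n$ be prime, $S\subseteq\Z_n$ and $1\le t\le|S|$. The sums of $t$ distinct elements of $S$ take at least $\min\{n,\,t(|S|-t)+1\}$ values.
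\end{theorem}

Let $n$ be a large prime and $b=\lceil n^{1/3}\rceil$. Take $G=\Z_{b+1}$, $c_i=1$, $H=\Z_n$ and $d_i=i$, and let $h$ send each residue to its representative in $\{1,\dots,n\}$. In the language of families, $f$ consists of the sets $S\subseteq\Z_n$ whose cardinality is divisible by $b+1$ and which contain their own sum.

\begin{lemma}\label{lem:explicit}
This instance satisfies (A), (B) and (C) with $\gamma=1/b$ and $m=\lceil b^2/10\rceil$.
\end{lemma}
\begin{proof}
(A) Given a residue modulo $b+1$, choose a representative $t$ with $b+1\le t\le2b+1$. For large $n$ we have $t(|X'|-t)\ge n$. By Theorem~\ref{thm:dh}, the assignments of weight $t$ attain every value of $d$.

(B) If $1\le|Y|\le b$, the all-zero and all-one assignments are isolated, and $2\ge2^{|Y|/b}$. If $Y$ is empty, the empty assignment is isolated.

(C) Take $s=\lfloor b/2\rfloor$. By Theorem~\ref{thm:dh}, the assignments to $Y$ of weight $s$ attain at least $b^2/4$ values of $d$. A uniformly random shift $u$ sends each value to an index of $X'$ with probability at least $2/5$. Some shift therefore sends at least $b^2/10$ of them there.
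\end{proof}

\subsection{A Strongly Exponential Instance}\label{sec:random}
The explicit instance gains only one bit from each small block. To reach $2^{\Omega(n)}$, we need a gain proportional to the size of the block.

Put $\ell=\lceil\log_2n\rceil$, $\gamma=2^{-10}$, $K=2^{13}$ and $b=4K\ell$. Choose primes $q$ and $Q$ with
\[
2^{K\ell}\le q\le2^{K\ell+1},\qquad n^43^b\le Q\le2n^43^b .
\]
Let $G=\Z_{b+1}\times\Z_q$ and $H=\Z_Q$. Then $|G||H|=n^{O(1)}$. Set $c_i=(1,e_i)$. Choose all $e_i\in\Z_q$, all $d_i\in\Z_Q$ and all values of $h$ independently and uniformly at random.

\begin{lemma}\label{lem:random}
With probability $1-o(1)$, this instance satisfies (A), (B) and (C) with $m=\lfloor n/10\rfloor$.
\end{lemma}
\begin{proof}
\emph{Condition (C).}
Fix $Y$ with $|Y|=b$. Scan its variables in order, and keep $x_i$ unless $d_i$ is a $\{-1,0,1\}$-combination of the weights already kept. Given the earlier weights, a variable is rejected with probability at most $3^b/Q\le n^{-4}$. So at least $b/2$ variables are rejected with probability at most $2^bn^{-2b}$. There are at most $n^b$ sets $Y$. With probability $1-o(1)$, each of them keeps at least $b/2$ variables.

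Distinct subsets of the kept variables have distinct $d$-values. Hence for some $s\in G$, the assignments to $Y$ with $c(y)=s$ attain at least $2^{b/2}/|G|\ge n^2$ values of $d$. The map $h$ misses a given index on these values with probability at most $e^{-n}$. By a union bound over indices and sets $Y$, with probability $1-o(1)$ every index is attained for every $Y$. This gives (C) with $u=0$, and shows that $h$ is onto.

\medskip
\emph{Condition (A).}
For a character $\chi$ of $G\times H$, put $\theta_i=\chi(c_i,d_i)$. If $\alpha$ is uniform on $\{0,1\}^{X'}$, the Fourier coefficient of $(c(\alpha),d(\alpha))$ at $\chi$ is $\prod_{x_i\in X'}(1+\theta_i)/2$. By Fourier inversion, it suffices to show that this product has modulus less than $1/(|G||H|)$ for every nontrivial $\chi$ and every $X'$ with $|X'|\ge n/4$.

If $\chi$ is trivial on $\Z_q\times\Z_Q$, each $\theta_i$ is a $(b+1)$-th root of unity other than $1$. The modulus is then at most $\cos(\pi/(b+1))^{n/4}=\exp(-\Omega(n/\log^2n))$.

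Otherwise the $\theta_i$ are independent, and each is uniform on at least $q$ equally spaced points of the unit circle. Thus $|\arg\theta_i|\le\pi/16$ with probability at most $1/16+1/q\le1/10$. By Hoeffding's inequality, with probability $1-e^{-\Omega(n)}$ this holds for at most $n/8$ indices. In that event every $X'$ has at least $n/8$ factors of modulus at most $\cos(\pi/32)$. A union bound over the $n^{O(1)}$ characters proves (A).

\medskip
\emph{Condition (B).}
The empty set satisfies (B). Fix $Y$ with $1\le r=|Y|\le b$, and put $j=\lceil\gamma r\rceil\le32\ell$. A \emph{relation} is a vector $v\in\{-1,0,1\}^Y$ with at most $4j$ nonzero entries such that $\sum_iv_i=0$ in $\Z$ and $\sum_iv_ie_i=0$ in $\Z_q$. Let $W\subseteq\mathbb{R}^Y$ be the real span of the relations. We first show that, with probability $1-o(1)$, we have $\dim W\le j$ for every $Y$.

Suppose that $j+1$ relations are linearly independent over $\mathbb{R}$. They have a nonzero minor $\Delta$ of order $j+1$, and $|\Delta|\le(j+1)^{(j+1)/2}$ by Hadamard's inequality. If the corresponding submatrix has rank $j+1-t$ modulo $q$, then $q^t$ divides $\Delta$. Since $q>j+1$, we get $t\le(j+1)/2$. Therefore $\kappa=\lceil(j+1)/2\rceil$ of the relations are independent over $\Z_q$.

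Any fixed $\kappa$ vectors that are independent over $\Z_q$ are all relations with probability at most $q^{-\kappa}$. The number of vectors in $\{-1,0,1\}^Y$ with at most $4j$ nonzero entries is
\[
\sum_{t\le4j}\binom rt2^t\ \le\ \gamma^{-4j}(1+2\gamma)^r\ \le\ \gamma^{-4j}e^{2j}\ \le\ 2^{50j}\ \le\ \sqrt q .
\]
Hence
\[
\Pr[\dim W>j]\ \le\ q^{-\kappa/2}\ \le\ q^{-\gamma r/4}\ \le\ n^{-2r}.
\]
Summing over the at most $n^r$ sets of each size $r$ gives $O(1/n)$.

Now assume $\dim W\le j$. Choose a set $P$ of $\dim W$ coordinates onto which $W$ projects bijectively. Then $W^\perp$ projects bijectively onto the coordinates $Y\setminus P$. We have $|Y\setminus P|\ge j$: if $r=1$ then $W=\{0\}$, and otherwise $r\ge2j$. Fix $J\subseteq Y\setminus P$ with $|J|=j$.

For each $S\subseteq J$, the vectors of $W^\perp$ that are positive on $S$ and negative on $Y\setminus(P\cup S)$ form a nonempty open subset of $W^\perp$. No coordinate vanishes identically on $W^\perp$, because $W^\perp$ contains the all-one vector. So this open set contains a vector $\lambda$ with no zero coordinate. Let $y$ be the indicator of the positive coordinates of $\lambda$. It is the unique maximizer of $\langle\lambda,\cdot\rangle$ on $\{0,1\}^Y$, and its weight is at most $|S|+|P|\le2j$.

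We check that $y$ is isolated. Suppose $c(y')=c(y)$. The weights of $y$ and $y'$ agree modulo $b+1$ and are at most $b$, so they are equal. Thus $y'-y$ is a relation, and $\langle\lambda,y'\rangle=\langle\lambda,y\rangle$. This forces $y'=y$. Different sets $S$ give different assignments, so there are at least $2^j\ge2^{\gamma r}$ isolated assignments.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix an instance as in Lemma~\ref{lem:random}. Lemma~\ref{lem:upper} gives the upper bounds. By~\eqref{eq:results}, each resulting function is $f$, $f\wedge\neg z$ or $\neg(f\wedge\neg z)$. Proposition~\ref{prop:lower} and Lemma~\ref{lem:nodes}(b) give the lower bound $2^{\Omega(n)}$ under every vtree.

For the explicit version, use Lemma~\ref{lem:explicit} instead. There $|G||H|=O(n^{4/3})$, and both $m$ and $\gamma n$ are $\Theta(n^{2/3})$.
\end{proof}

\section{Equivalence Across Vtrees}
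\subsection{High-Level Idea}
We rebuild $C'$ along the vtree of $C$, from the bottom up. Two things keep the intermediate results small. First, we store them as linear combinations over $\F_2$, whose minimal size is a matrix rank and does not grow under restriction. Second, every intermediate result is a restriction of the function computed by $C'$. If one of them has larger rank than $C$ permits, the circuits are inequivalent.

The representation is the tree tensor network, studied as a compilation language in~\cite{factor}. Its normalization is standard linear algebra in the style of Raz and Shpilka~\cite{rs}, and we include the proof for completeness. Reasoning through restrictions also underlies~\cite{fhs,gkst,bmr}.

\subsection{Networks}
We assume that all vtrees contain the same variables, adding leaves where necessary. All linear algebra is over $\F_2$.

\begin{definition}
A \emph{$T$-network} assigns to each node $t$ a list $B_t$ of functions $\{0,1\}^{V_t}\to\F_2$. At a leaf they are given by truth tables. At an internal node, each is given as a linear combination of products $\varphi\psi$ with $\varphi\in B_{t^l}$ and $\psi\in B_{t^r}$. One linear combination of the root list is the output. The \emph{width} is $\max_t|B_t|$.
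\end{definition}

Constants and literals have networks of width one. Concatenating lists gives a network for a sum, and taking pairwise products gives one for a product. The widths add and multiply, respectively.

Let $R_t(F)$ be the span of the restrictions of $F$ by assignments to all variables outside $V_t$. Put $w_T(F)=\max_t\dim R_t(F)$. The number $\dim R_t(F)$ is the rank of the truth table of $F$, arranged as a matrix with rows indexed by assignments to $V_t$. Regard a restriction $F|_\rho$ as a function of all the variables. Its matrix is obtained by selecting and repeating rows and columns of the matrix of $F$. Therefore
\begin{equation}\label{eq:restrict}
w_T(F|_\rho)\le w_T(F).
\end{equation}

\begin{lemma}\label{lem:normal}
From a $T$-network for $F$, one can compute in polynomial time a $T$-network for $F$ in which each $B_t$ is a basis of $R_t(F)$ consisting of restrictions of $F$. In particular, its width is $w_T(F)$, which is zero exactly when $F=0$.
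\end{lemma}
\begin{proof}
We first work upward, making each list linearly independent. We also find a set $E_t$ of $|B_t|$ assignments on which the evaluation matrix of $B_t$ is invertible. This is immediate at a leaf.

At an internal node, the products of the two child lists have an invertible evaluation matrix on $E_{t^l}\times E_{t^r}$, namely a Kronecker product. Gaussian elimination on the values at these points gives a basis of the span of $B_t$ and a suitable $E_t\subseteq E_{t^l}\times E_{t^r}$. We rewrite the parent's functions, or the output, in this basis.

We then work downward. At the root, take $\{F\}$ as the new list, or the empty list if $F=0$. Suppose that we have a basis of $R_t(F)$ consisting of restrictions, with coordinates in $B_t$. The space $R_{t^l}(F)$ is spanned by the functions $\varphi(\cdot,y)$, where $\varphi$ is in this basis and $y$ is an assignment to $V_{t^r}$.

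The function $\varphi(\cdot,y)$ depends linearly on the vector of values of $B_{t^r}$ at $y$, and the vectors obtained from $y\in E_{t^r}$ span all such vectors. So it suffices to use $y\in E_{t^r}$. These functions are restrictions of $F$ with known coordinates in $B_{t^l}$, and we extract a basis from them. The right child is treated in the same way.

Finally, the matrix of each $\varphi\in R_t(F)$ has its columns in $R_{t^l}(F)$ and its rows in $R_{t^r}(F)$. Hence $\varphi$ is a linear combination of products of the new child lists. A linear system gives its coefficients.
\end{proof}

\begin{lemma}\label{lem:convert}
A d-DNNF structured by $T$ can be converted to a $T$-network in polynomial time.
\end{lemma}
\begin{proof}
Propagate constants, so that no gate has a constant input. Let $B_t$ consist of the constant $1$ and all gates and literals whose variables lie in $V_t$.

For internal $t$, process this list in topological order. A member whose variables lie below one child is its own product with $1$. Any other $\wedge$-gate is the product of a member of $B_{t^l}$ and a member of $B_{t^r}$. Any other $\vee$-gate is the sum of two earlier members of $B_t$, because its inputs are mutually exclusive.
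\end{proof}

\subsection{The Algorithm}
\begin{proof}[Proof of Theorem~\ref{thm:eq}]
Let $C$ and $C'$ compute $F$ and $F'$, and let $T$ be the vtree of $C$. Lemmas~\ref{lem:convert} and~\ref{lem:normal} give a $T$-network for $F$ and the number $w=w_T(F)$.

We next construct a polynomially long sequence $\varphi_1,\dots,\varphi_N=F'$ with two properties:
\begin{enumerate}
\item[(i)] each $\varphi_i$ is zero or a restriction of $F'$;
\item[(ii)] each $\varphi_i$ is given as a sum of polynomially many products of two factors, where each factor is a constant, a literal or an earlier member.
\end{enumerate}

If $C'$ is structured by $T'$, apply Lemmas~\ref{lem:convert} and~\ref{lem:normal} with $T'$. List the resulting basis functions from the leaves upward. If $F'=0$, use the sequence consisting of $0$ alone.

If $C'$ is a decision-DNNF, find its unsatisfiable gates in one upward pass and replace them by $0$. List the gates still reachable from the output in topological order. The two branches of a decision gate are restrictions of that gate. An input of a satisfiable conjunction is obtained from the conjunction by fixing a satisfying assignment of the other input. So (i) follows by induction from the output, and (ii) is immediate.

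Now compute a $T$-network for each $\varphi_i$ in turn. Form the sum of products given by (ii), and apply Lemma~\ref{lem:normal}. If the resulting width exceeds $w$, stop and report that the circuits are inequivalent. This is correct, since $F'=F$ would imply $w_T(\varphi_i)\le w$ by (i) and~\eqref{eq:restrict}.

Until the algorithm stops, all stored networks have width at most $w$. Each product thus has width at most $\max\{1,w\}^2$, and each step takes polynomial time. If all steps succeed, we have $T$-networks for both $F$ and $F'$. One more application of Lemma~\ref{lem:normal} decides whether $F+F'=0$.
\end{proof}

\subsection{Discussion}
Together, the two theorems show where the cost of canonical SDDs comes from. The function $f\wedge\neg z$ has a polynomial-size SDD, and that SDD can be compared with any other in polynomial time. The exponential growth is caused entirely by merging primes that have equal subs, and no vtree avoids it.

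The results have three limitations. First, the $2^{\Omega(n)}$ bound uses a random choice of weights and operands whose size is a polynomial of very large degree. The explicit instance has small operands but gives only $2^{\Omega(n^{2/3})}$. Second, the proof needs the checksum, so it does not determine the canonical SDD size of the hidden weighted bit function itself. Third, Theorem~\ref{thm:eq} requires one of the two inputs to be structured. We did not obtain a deterministic polynomial-time test for two free BDDs, for which a randomized test has been known since 1980~\cite{bcw}.

\section{Conclusion}
We showed that each basic set operation, and conditioning on a single variable, can turn polynomial-size canonical SDDs into a function whose canonical SDD has size $2^{\Omega(n)}$ under every vtree. This separates SDDs from canonical SDDs independently of the vtree. We also showed that SDDs and structured d-DNNFs can be compared across vtrees in deterministic polynomial time.

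Two problems seem most worth pursuing next. One is to find an explicit function with a low-degree polynomial upper bound and a $2^{\Omega(n)}$ canonical lower bound. The other is to extend the equivalence test to two unstructured diagrams.

\end{document}
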